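# Disjoint pools achieve two thirds of the adaptive optimum in welfare-maximizing pooled testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lock, Lopez, Marmolejo-Cossío, Tello Ayala and Parkes proved that an adaptive pooled-testing policy earns at most twice the welfare of the best static allocation with overlapping pools. They asked whether this factor is tight. We show that it is not: the factor is at most 3/2 for every population, budget and pool-size cap. The bound holds even when the static pools must be disjoint. For that comparison the previous upper bound was 4, and we prove a lower bound of 4/3. We also give an efficient construction for budgets of at least three tests, and show that the gap for two tests is exactly $4-2\sqrt2$.

## 1. Model and results

There are $n$ agents. Agent $i$ has utility $u_i\ge0$ and is healthy with probability $q_i\in(0,1]$, independently of the others. A *pool* is a set of at most $G$ agents. Its test is negative exactly when all its members are healthy, in which case they are *cleared*. Welfare is the expected total utility of the agents cleared at least once.

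For a budget of $B$ tests, define three optimal values:

- $\mathrm{DYN}$: each pool may depend on earlier outcomes.
- $\mathrm{OV}$: the pools are fixed in advance and may overlap.
- $\mathrm{DIS}$: the pools are fixed in advance and are pairwise disjoint.

Clearly $\mathrm{DIS}\le\mathrm{OV}\le\mathrm{DYN}$. Write $m_i=q_iu_i$ and $q_S=\prod_{i\in S}q_i$. A single pool has welfare
$$v(S)=q_S\sum_{i\in S}u_i=\sum_{i\in S}m_iq_{S\setminus i}.$$

### Previous results

The main theorem of Lock et al. [1] is $\mathrm{DYN}\le2\,\mathrm{OV}$. They give an example with ratio $1.154\ldots$ and name the tightness of the factor two as their principal open problem. Finster et al. [2] prove $\mathrm{OV}\le2\,\mathrm{DIS}$ and give an example with ratio $19/16$. Together these bounds give $\mathrm{DYN}\le4\,\mathrm{DIS}$.

On the algorithmic side, greedy algorithms with an exact single-pool oracle earn at least $\mathrm{DYN}/(2(e+1))$ [1]. A fully polynomial-time greedy algorithm earns at least $\mathrm{DIS}/(5+\varepsilon)$ [2]. I know of no better general bounds.

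### New results

**Theorem 1.** For every population, budget and pool-size cap,
$$\mathrm{DYN}\le\tfrac32\,\mathrm{DIS}.$$
For $B\ge3$, disjoint pools of welfare at least $\frac23\mathrm{DYN}$ can be found deterministically with polynomially many arithmetic operations, comparisons, and evaluations of $\exp$ and $\ln$.

**Theorem 2.** The constant $3/2$ in Theorem 1 cannot be replaced by any constant below $4/3$.

**Theorem 3.** For $B=2$, the suprema of $\mathrm{DYN}/\mathrm{OV}$ and $\mathrm{DYN}/\mathrm{DIS}$ both equal $4-2\sqrt2=1.1715\ldots$.

The known ranges for the worst-case ratios change as follows.

| Ratio | Previous range | New range |
|---|---|---|
| $\mathrm{DYN}/\mathrm{OV}$ | $[1.154,\ 2]$ | $[4-2\sqrt2,\ 3/2]$ |
| $\mathrm{DYN}/\mathrm{DIS}$ | $[19/16,\ 4]$ | $[4/3,\ 3/2]$ |
| $\mathrm{OV}/\mathrm{DIS}$ | $[19/16,\ 2]$ | $[19/16,\ 3/2]$ |

The exact constants for unrestricted budgets remain open.

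### Method

The proof in [1] thins the pools along a sampled path of the policy. We keep only each agent's clearance probability and build new pools. Section 2 gives linear constraints on these probabilities. Section 3 proves a rounding lemma that produces individual tests together with pools of balanced risk. Sections 4 and 5 divide the budget between these two kinds of test. Section 6 proves Theorems 2 and 3, independently of the rest.

Several ingredients have precedents. The use of Harris's inequality [3] is the posterior-domination argument of [1]. Bounding adaptive policies by a linear program follows Dean, Goemans and Vondrák [4]. Sorted layers are in the spirit of Shmoys and Tardos [5], and walking between adjacent Lagrangian optima is in the spirit of Ravi and Goemans [6]. Lemma 5 uses a form of Szegő's alternating-sum inequality [7], which we prove directly.

## 2. A linear relaxation

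**Lemma 4.** There are weights $y_S\ge0$ on pools, with $\sum_Sy_S\le B$, such that
$$\rho_i:=\sum_{S\ni i}y_Sq_{S\setminus i}\le1\quad\text{for all }i,\qquad \mathrm{DYN}=\sum_im_i\rho_i.$$

*Proof.* Take an optimal deterministic policy. We may assume that it never retests a cleared agent, since deleting such an agent from a pool does not change the outcome.

Condition on a history of positive probability. The uncleared agents then follow their product prior conditioned on a decreasing event, namely that every earlier positive pool contains an infected agent. The event that the next pool $S$ is entirely healthy is increasing. Harris's inequality says that increasing and decreasing events are nonpositively correlated under a product measure. So $S$ is negative with conditional probability at most $q_S$.

Let $y_S$ be the expected number of negative tests of $S$, divided by $q_S$. Then $y_S$ is at most the expected number of tests of $S$, so $\sum_Sy_S\le B$. Moreover, $q_i\rho_i=\sum_{S\ni i}y_Sq_S$ is the probability that $i$ is cleared, which is at most $q_i$. ∎

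## 3. Rounding to disjoint pools

Fix $\kappa\ge1$ and define
$$\delta=\ln\kappa-1+\frac1\kappa,\qquad c_i=\max\Big\{q_i\ln\frac1{q_i},\ \frac{1-q_i}{\kappa}\Big\},\qquad \varphi_i=\frac{c_i}{q_i}.$$
The number $\varphi_i$ is a strictly decreasing function of $q_i$ and vanishes at $q_i=1$. Put $\Phi(S)=\sum_{i\in S}\varphi_i$.

**Lemma 5.** Let $S$ be a random set of $G$ agents, with $\varphi$-values $v_1\ge\dots\ge v_G$. Suppose there are constants $a_1,\dots,a_{G-1}$ such that always
$$v_1\ge a_1\ge v_2\ge a_2\ge\dots\ge a_{G-1}\ge v_G.$$
Then, with $Q=\mathbb E\,q_S$,
$$\mathbb E[q_S\Phi(S)]\ge Q\big(\ln(1/Q)-\delta\big).$$

*Proof.* The function $\psi(v)=\min\{v,\ln(1+\kappa v)\}$ is concave on $[0,\infty)$. It is the inverse of $w\mapsto\max\{w,(e^w-1)/\kappa\}$, so $\psi(\varphi_i)=\ln(1/q_i)$.

Set $\pi_G=v_G$ and $\pi_\ell=v_\ell-a_\ell+\pi_{\ell+1}$. Downward induction gives $0\le\pi_\ell\le v_\ell$. Hence $\pi_{\ell+1}\le a_\ell\le v_\ell$, and concavity gives
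$$\psi(v_\ell)+\psi(\pi_{\ell+1})\le\psi(a_\ell)+\psi(\pi_\ell).$$
Sum over $\ell<G$ and put $a=\sum_\ell a_\ell$. Since $\pi_1=\Phi(S)-a$,
$$\ln\frac1{q_S}=\sum_\ell\psi(v_\ell)\le a+\ln\big(1+\kappa(\Phi(S)-a)\big).$$
Exponentiate, multiply by $q_S$ and take expectations. With $Y=\mathbb E[q_S\Phi(S)]/Q$, we obtain
$$1\le Qe^a\big(1+\kappa(Y-a)\big)\le Qe^{Y+\delta}.$$
The last step uses $1+\kappa v=\kappa(1/\kappa+v)\le\kappa e^{1/\kappa+v-1}$, valid for all real $v$. Thus $Y\ge\ln(1/Q)-\delta$. ∎

In the next lemma, $s_i$ is agent $i$'s fractional share of $B-b$ individual tests, and $z_i$ is its share of the places in $b$ common pools.

**Lemma 6 (rounding).** Let $b\in\{1,\dots,B\}$ and $x\ge0$. Suppose $s_i,z_i\ge0$ satisfy
$$s_i+z_i\le1,\qquad\sum_is_i\le B-b,\qquad\sum_iz_i\le bG,\qquad\sum_ic_iz_i\le bx.$$
Then, with $Q=e^{-x-\delta}$,
$$\mathrm{DIS}\ge V:=\sum_im_i(s_i+Qz_i).$$

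*Proof.* Add $B-b+bG$ dummy agents with $q_i=1$ and $u_i=0$. They can be deleted from any allocation without changing its welfare. An *assignment* is a pair of disjoint sets $(A,T)$ with $|A|=B-b$ and $|T|=bG$.

**Step 1: the layered allocation.** Test the members of $A$ individually. Sort $T$ by increasing $q_i$, breaking ties by index, and cut it into $G$ consecutive layers of size $b$. Independently for each layer, match its members to the $b$ common pools uniformly at random.

Let $\bar q_\ell$ be the mean of $q_i$ in layer $\ell$. A given common pool is negative with probability $X(T)=\prod_\ell\bar q_\ell$. For an agent $i$ in layer $\ell$, the other members of its pool are all healthy with probability
$$\Gamma_T(i)=\prod_{\ell'\ne\ell}\bar q_{\ell'}\ge X(T).$$
The expected welfare is $\sum_{i\in A}m_i+\sum_{i\in T}m_i\Gamma_T(i)$. Every realization consists of $B$ disjoint pools, so this is at most $\mathrm{DIS}$.

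**Step 2: a chain of assignments.** For $\lambda\ge0$, put
$$L_\lambda(A,T)=\sum_{i\in A}m_i+Q\sum_{i\in T}(m_i-\lambda c_i).$$
The first three constraints of the lemma define a bipartite capacitated matching polytope, which is integral. Unused places can be filled with dummies. Therefore
$$\max L_\lambda\ge V-\lambda Qbx. \tag{1}$$
In any maximizer, $m_i-\lambda c_i\ge0$ for all $i\in T$, since otherwise an unused dummy could replace $i$.

We construct a finite chain of assignments with three properties:

- The first maximizes $L_0$.
- The last has $X(T)=1$.
- Consecutive assignments maximize a common $L_\lambda$, and their sets $T$ differ by at most one exchange of agents.

The function $\lambda\mapsto\max L_\lambda$ is piecewise linear. Choose a maximizer for each piece. The last one minimizes $\sum_{i\in T}c_i$. This minimum is zero, so $X(T)=1$.

At a breakpoint, compare the two neighboring maximizers. Form a directed multigraph on the three roles "in $A$", "in $T$" and "unused", with one arc for each agent that changes role. In-degrees equal out-degrees, so the arcs decompose into simple cycles.

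Applying any one cycle to the first maximizer gives a valid assignment, and hence changes $L_\lambda$ by a nonpositive amount. These changes sum to zero, so each is zero. Apply the cycles one at a time. Each moves at most one agent into $T$ and one out. This gives the chain.

**Step 3: mixing two neighbors.** If the first assignment has $X(T)\ge Q$, its layered allocation earns at least $\max L_0\ge V$, and we are done.

Otherwise, since $Q\le1$, the chain has neighbors $(A_0,T_0)$ and $(A_1,T_1)$, both maximizing some $L_\lambda$, with
$$X(T_1)<Q\le X(T_0).$$
Write $T_0=R\cup\{i_0\}$ and $T_1=R\cup\{i_1\}$. Choose $(A,T)$ randomly between these two assignments so that $\mathbb E\,X(T)=Q$, and use its layered allocation. We claim that for every agent $i$,
$$\mathbb E\big[\mathbf1_{i\in T}\,\Gamma_T(i)\big]\ge Q\Pr(i\in T). \tag{2}$$

For $i\in R$ and for $i=i_0$, this follows from $\Gamma_T(i)\ge X(T)$. For $i=i_1$, delete its layer from $T_1$. What remains is a subset of $T_0$ of size $b(G-1)$. Its sorted health probabilities dominate, entry by entry, the smallest $b(G-1)$ health probabilities in $T_0$. So $\Gamma_{T_1}(i_1)$ is at least the product of the first $G-1$ layer means of $T_0$, which is at least $X(T_0)\ge Q$. This proves (2).

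Let $S$ be the first common pool, and let $a_\ell$ be the $(\ell b)$-th largest $\varphi$-value in $R$. Each of $T_0,T_1$ is obtained by inserting one agent into $R$. Hence $a_\ell$ separates layers $\ell$ and $\ell+1$ in both sets. Since $\mathbb E\,q_S=Q$, symmetry of the common pools and Lemma 5 give
$$\mathbb E\sum_{i\in T}c_i\Gamma_T(i)=b\,\mathbb E[q_S\Phi(S)]\ge bQx. \tag{3}$$

For $i\in T$, split $m_i$ into the nonnegative terms $m_i-\lambda c_i$ and $\lambda c_i$. By (2) and (3), the expected welfare is at least $\max L_\lambda+\lambda Qbx$. By (1), this is at least $V$. ∎

## 4. Three constraints on adaptive policies

In Sections 4 and 5 we take $\kappa=1.3$, so $\delta<0.0316$. Let
$$f(q)=\frac{q\ln(1/q)}{1-q}=\int_0^1\frac{q}{s+(1-s)q}\,ds,\qquad f(1)=1.$$
The integral shows that $f$ is increasing and concave. Define $q_*$ by $f(q_*)=1/\kappa$. Since $f(1/2)=\ln2<1/\kappa<0.77<f(0.61)$, we have $1/2<q_*<0.61$.

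Call agent $i$ *risky* if $q_i<q_*$, and *safe* otherwise. Then $c_i=(1-q_i)/\kappa$ for risky agents and $c_i=q_i\ln(1/q_i)$ for safe agents.

Take $y$ and $\rho$ from Lemma 4. Split $\rho_i=h_i+p_i$, where
$$(h_i,p_i)=\begin{cases}\big((1-q_i)\rho_i,\ q_i\rho_i\big)&\text{if $i$ is risky},\\ (0,\ \rho_i)&\text{if $i$ is safe}.\end{cases}$$
Individual tests will serve the part $h_i$, and common pools will serve the part $p_i$. Put
$$H=\sum_ih_i,\qquad N=\frac1G\sum_ip_i,\qquad M=\sum_ic_ip_i.$$

**Lemma 7.** If $G\ge2$, then
$$H+N\le B, \tag{4}$$
$$0.8H+eM\le B, \tag{5}$$
$$0.61(H+N)+1.6M\le B. \tag{6}$$

*Proof.* **Inequality (4).** Fix a pool $S$, and let $a$ be the probability that all its risky members are healthy. The coefficient of $y_S$ in $H$ is the probability that $S$ has exactly one infected member and that this member is risky. This is at most $1-a$.

The coefficient of $y_S$ in $p_i$ is $q_S$ for risky $i\in S$ and $q_{S\setminus i}$ for safe $i\in S$. Both are at most $a$. So the coefficient of $y_S$ in $N$ is at most $a$, and $H+N\le\sum_Sy_S\le B$.

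**An auxiliary inequality.** For $\tau\in\{2,e\}$, let $\mu_\tau=\tau(1-\ln\tau)$ and
$$\chi(w)=\begin{cases}\tau w,&0\le w\le\ln\tau,\\ e^w-\mu_\tau,&w\ge\ln\tau.\end{cases}$$
This function is convex and vanishes at zero, so it is superadditive. Also $\chi(w)\le e^w-\mu_\tau$, because $\tau w+\mu_\tau$ is a tangent to $e^w$. Hence
$$\sum_{i\in S}\chi(\ln(1/q_i))\le1/q_S-\mu_\tau.$$
Multiply by $y_Sq_S$ and sum over $S$. With $P=\sum_Sy_Sq_S$, this gives
$$\sum_i\rho_iC_\tau(q_i)+\mu_\tau P\le B,\qquad C_\tau(q)=\begin{cases}\tau q\ln(1/q),&q\ge1/\tau,\\1-\mu_\tau q,&q\le1/\tau.\end{cases} \tag{7}$$

**Inequality (5).** Take $\tau=e$, so $\mu_e=0$. It suffices to bound the coefficient of $\rho_i$ in $0.8H+eM$ by $C_e(q_i)$. For safe agents they are equal. For a risky agent with $q_i=q$, the coefficient is $(1-q)(0.8+eq/\kappa)$.

If $q\le1/e$, this is at most
$$(1-q)(0.8+2.091q)\le0.8+\frac{1.291^2}{4\cdot2.091}<1=C_e(q).$$
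For $q\in[1/e,q_*]$ we need $0.8+eq/\kappa\le ef(q)$. By concavity it suffices to check the endpoints. At $1/e$ the inequality is $0.8+1/\kappa\le e/(e-1)$, that is, $1.569\ldots\le1.581\ldots$. At $q_*$ it is $0.8\le e(1-q_*)/\kappa$, which holds because $0.39e/1.3>0.81$.

**Inequality (6).** We have $\sum_iq_i\rho_i=\sum_Sy_Sq_S|S|\le GP$. Since $G\ge2$,
$$N\le P+\tfrac12\sum_{i\text{ safe}}(1-q_i)\rho_i.$$
Substitute this into the left side of (6) and compare with (7) for $\tau=2$. Since $0.61<\mu_2<0.62$, only the coefficients of the $\rho_i$ need checking.

For a safe agent, $1-q_i\le\kappa c_i$, so its coefficient is
$$1.6c_i+0.305(1-q_i)\le1.9965\,c_i\le C_2(q_i).$$
For a risky agent with $q_i=q$, the coefficient is at most $(1-q)(0.61+1.25q)$. If $q\le1/2$, the required bound follows from
$$(1-q)(0.61+1.25q)+0.62q=0.61+1.26q-1.25q^2<1.$$
If $1/2\le q\le q_*$, it follows from $0.61+1.25q<1.38<2\ln2\le2f(q)$. ∎

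## 5. Proof of Theorem 1

For $B\le1$ the three optima coincide. The case $B=2$ follows from Theorem 3. If $G=1$, Lemma 4 gives $\sum_i\rho_i\le B$, so individually testing the agents with the largest $m_i$ attains $\mathrm{DYN}$. Assume from now on that $B\ge3$ and $G\ge2$.

Put
$$\sigma_i=\tfrac23h_i,\qquad t=B-\tfrac23H.$$
By (4), $t\ge B/3\ge1$. We will use $t$ common pools on average.

If $t$ is an integer, (4) and (5) give $N\le t$ and $M\le t/e$. Apply Lemma 6 with $b=t$, $s=\sigma$, $z=p$ and $x=1/e$. Since $1/e+\delta<0.4<\ln(3/2)$, we get $\mathrm{DIS}\ge\frac23\sum_im_i\rho_i$, as required.

Suppose $t$ is not an integer. Define
$$k=\lfloor t\rfloor\ge1,\qquad g=k+1-t\in(0,1),\qquad j=B-k-1\ge0.$$
Then $\sum_i\sigma_i=j+g$ and $H=1.5(j+g)$. Inequalities (4) and (5) become
$$N\le k+1-0.5j-1.5g,\qquad eM\le k+1-0.2j-1.2g. \tag{8}$$
We will use $k$ common pools with probability $g$, and $k+1$ otherwise. With $k$ pools, the pool-size cap requires scaling the demand by
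$$\gamma=\frac{k}{\max\{k,N\}}.$$

### 5.1 The average loss

**Lemma 8.**
$$F:=g\Big(\ln\frac1\gamma+\frac{\gamma M}k\Big)+(1-g)\frac M{k+1}\le0.3727.$$

*Proof.* Let $\varepsilon=\max\{N-k,0\}$. Since $\ln(1/\gamma)\le\varepsilon/k$ and $\gamma\le1$,
$$F\le\frac{M(k+g)}{k(k+1)}+\frac{g\varepsilon}k. \tag{9}$$
If $j\ge1$, then (8) gives $\varepsilon\le\max\{0.5-1.5g,0\}$, and hence $g\varepsilon\le1/24$. We will also use $0.6g-1.2g^2\le0.075$.

*Case 1: $k\ge2$, and either $j\ge1$ or $\varepsilon=0$.* We have
$$(k+1-1.2g)(k+g)=k(k+1)+(1-0.2k)g-1.2g^2\le k(k+1)+0.075.$$
By (8) and (9),
$$F\le\frac{1.0125}e-\frac{0.2j}{e(k+1)}+\frac{g\varepsilon}k.$$
For $k\ge2$ we have $\frac{0.2}{e(k+1)}>\frac1{24k}$. The last two terms therefore have nonpositive sum, and $F\le1.0125/e<0.3725$.

*Case 2: $k\ge2$, $j=0$ and $\varepsilon>0$.* Here $B=k+1$. Put
$$\eta=B-H-N=1-1.5g-\varepsilon\in[0,\,1-1.5g].$$
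By (6), $1.6M\le0.39B+0.61\eta$. Using $B\ge3$ and $k\ge2$ in (9),
$$F\le\frac{(0.39+0.61\eta/3)(1+g/2)}{1.6}+\frac{g(1-1.5g-\eta)}2.$$
The right side is affine in $\eta$, so we check the endpoints. At $\eta=0$ it equals
$$0.24375+0.621875g-0.75g^2\le0.24375+\frac{0.621875^2}3<0.3727.$$
At $\eta=1-1.5g$ it is at most
$$\frac{(0.594-0.305g)(1+g/2)}{1.6}\le\frac{0.594}{1.6}<0.372.$$

*Case 3: $k=1$.* Here $j=B-2\ge1$, so $M\le\bar M:=(1.8-1.2g)/e$. Also
$$\frac{\bar M(1+g)}2=\frac{1.8+0.6g-1.2g^2}{2e}<0.345.$$
If $\varepsilon=0$, (9) finishes the proof. Otherwise $g<1/3$, so $\bar M>1/2$. The derivative of $v\mapsto\ln v+\bar M/v$ is at most $1/(4\bar M)<1/2$. Since $1/\gamma=N=1+\varepsilon$, we get $\ln(1/\gamma)+\gamma M\le\bar M+\varepsilon/2$. Therefore
$$F\le\frac{\bar M(1+g)}2+\frac{g\varepsilon}2<0.345+\frac1{48}<0.3727.\qquad∎$$

### 5.2 Two fractional plans

The two plans differ by one individual test. To divide that test among the agents, choose numbers $d_i$ with
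$$\sum_id_i=1,\qquad0\le d_i\le\min\Big\{\frac{\sigma_i}g,\ \frac{1-\sigma_i}{1-g}\Big\}.$$
To see that they exist, let $I=\{i:\sigma_i>g\}$. The minimum is the second expression on $I$ and the first expression outside $I$. If $|I|\le j$, then $\sum_{i\notin I}\sigma_i\ge g$. If $|I|\ge j+1$, then $\sum_{i\in I}(1-\sigma_i)\ge1-g$. In either case the upper bounds sum to at least one.

Put $r_i=p_i/(1-\sigma_i)\in[0,1]$ and $\Delta=\sum_ic_ir_id_i$. Only risky agents can have $d_i>0$. For them, $\rho_i\le1$ gives
$$c_ir_i\le\frac{3q_i(1-q_i)}{\kappa(1+2q_i)}\le\frac1{2\kappa}<\frac{1.2}e,$$
where the middle step is $6q_i^2-4q_i+1\ge0$. Thus $0\le\Delta\le1.2/e$.

Define two inputs for Lemma 6.

| | Plan 1 | Plan 2 |
|---|---|---|
| $b$ | $k$ | $k+1$ |
| $s_i$ | $\sigma_i+(1-g)d_i$ | $\sigma_i-gd_i$ |
| $z_i$ | $\gamma\big(p_i-(1-g)r_id_i\big)$ | $p_i+gr_id_i$ |
| $x$ | $x_1=\gamma\big(M-(1-g)\Delta\big)/k$ | $x_2=(M+g\Delta)/(k+1)$ |

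Both plans satisfy the hypotheses of Lemma 6:

- The choice of $d_i$ gives $s_i\in[0,1]$ and $\sum_is_i=B-b$.
- We have $z_i=\gamma r_i(1-s_i)$ in Plan 1 and $z_i=r_i(1-s_i)$ in Plan 2. Hence $0\le z_i\le1-s_i$.
- In Plan 1, $\sum_iz_i\le\gamma GN\le kG$. In Plan 2, $\sum_iz_i\le GN+g\le(k+1)G$ by (8).
- In both plans, $\sum_ic_iz_i=bx$.

Let $\beta_1=\gamma e^{-x_1-\delta}$ and $\beta_2=e^{-x_2-\delta}$. By (8) and the bound on $\Delta$, we have $x_2\le1/e$. Since $N\le k+1$, we also have $\gamma/k\ge1/(k+1)$, so
$$g\Big(\ln\frac1\gamma+x_1\Big)+(1-g)x_2=F-g(1-g)\Delta\Big(\frac\gamma k-\frac1{k+1}\Big)\le F.$$
Convexity of the exponential and Lemma 8 now give
$$\beta_2\ge e^{-0.4043},\qquad\bar\beta:=g\beta_1+(1-g)\beta_2\ge e^{-F-\delta}\ge e^{-0.4043}. \tag{10}$$
Both numbers exceed $2/3$, because $\ln(3/2)>0.4054$.

Apply Lemma 6 to each plan, and average the two bounds with weights $g$ and $1-g$. The coefficient of $m_i$ in the result is
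$$\sigma_i+\bar\beta\big(p_i-(1-g)r_id_i\big)+\beta_2(1-g)r_id_i\ \ge\ \tfrac23h_i+\tfrac23p_i=\tfrac23\rho_i.$$
Hence $\mathrm{DIS}\ge\frac23\sum_im_i\rho_i=\frac23\mathrm{DYN}$.

### 5.3 The algorithm

We may assume $B,G\le n$. The algorithm does not need to know $\rho$.

Every value of $x$ used above lies in $[0,1]$; in particular $x_1\le M/k\le2/e$. Rounding $x$ up to a multiple of $0.001$ preserves the hypotheses of Lemma 6. It changes the exponent in (10) to at most $0.4053<\ln(3/2)$, so the guarantee survives. The same holds when $t$ is an integer.

It therefore suffices to try every $b\in\{1,\dots,B\}$ and every $x\in\{0,0.001,\dots,1\}$, build the chain from Lemma 6, and keep the assignment whose layered allocation has the largest expected welfare.

Each chain can be built efficiently. At a breakpoint, some cycle of at most three agents changes $L_\lambda$ by a nonconstant affine function of $\lambda$ that vanishes there. This gives polynomially many candidate breakpoints. Solve one bipartite assignment problem in each interval they determine, and join neighboring solutions by the cycle decomposition.

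Finally, fix the matchings of the layers one at a time. The conditional expected welfare is a linear function of the current layer's matching. Choosing a maximum-weight matching therefore never decreases it. This completes the proof of Theorem 1. ∎

## 6. Lower bounds and the exact gap for two tests

### Proof of Theorem 2

Let $B=2r$ and $G=r+1$. Take $r^2$ *certain* agents with $q_i=1$ and $u_i=2/r$. Add $2r$ *uncertain* agents with $q_i=1/2$ and $u_i=2$.

Divide the certain agents into $r$ groups of size $r$. In each test, pool a new uncertain agent with one uncleared group, if any remains. The number $Y$ of negative tests is binomial with parameters $2r$ and $1/2$. Hence
$$\mathrm{DYN}\ge\mathbb E\big[2Y+2\min\{Y,r\}\big]=4r-\mathbb E|Y-r|\ge4r-\sqrt{r/2}.$$

Now consider a pool with $\ell$ uncertain agents, whose certain agents have total utility $d\le2+2/r$. Its welfare is $2^{-\ell}(2\ell+d)$. This is at most $1+d/2$ if $\ell\ge1$, and at most $1+1/r+d/2$ if $\ell=0$.

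Over disjoint pools, the values of $d$ sum to at most $2r$. Thus $\mathrm{DIS}\le2r(1+1/r)+r=3r+2$. Letting $r\to\infty$ proves the theorem. ∎

### Proof of Theorem 3

**Upper bound.** Scale utilities so that $\mathrm{DIS}=1$. Suppose an optimal policy first tests $S$. It then tests $S^-$ after a negative outcome and $S^+$ after a positive one. We allow empty pools and may assume $S^-\cap S=\varnothing$.

Put $A=S\setminus S^+$, $D=S\cap S^+$, $a=q_A$ and $z=v(A)$. The probability that $S$ is positive and $S^+$ is negative equals $(1-a)q_{S^+}$. Since $q_S\le a$,
$$\mathrm{DYN}\le v(S)+a\,v(S^-)+(1-a)v(S^+). \tag{11}$$
Also $v(S)=q_Dv(A)+a\,v(D)\le z+a\,v(D)$. Any two disjoint pools have total welfare at most one, so
$$v(S^+)\le1-z,\qquad v(D)\le1-z,\qquad v(D)+v(S^-)\le1,\qquad v(S)+v(S^-)\le1.$$
We bound (11) in two ways:
$$\mathrm{DYN}\le z+a\big(v(D)+v(S^-)\big)+(1-a)(1-z)\le1+az,$$
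$$\mathrm{DYN}\le a\big(v(S)+v(S^-)\big)+(1-a)\big(v(S)+v(S^+)\big)\le1+a(1-a)(1-z).$$
Since $\min\{z,(1-a)(1-z)\}\le(1-a)/(2-a)$,
$$\mathrm{DYN}\le1+\frac{a(1-a)}{2-a}=4-(2-a)-\frac2{2-a}\le4-2\sqrt2.$$

**Lower bound.** We optimize the parameters of the three-agent example in [1]. Let $G=2$, $a=2-\sqrt2$ and $d=1/(1-a)$. Take
$$(q_1,m_1)=(a,1),\qquad(q_2,m_2)=(1,d),\qquad(q_3,m_3)=(\varepsilon,1).$$
Test $\{1,2\}$ first. Then test $\{3\}$ if the outcome is negative, and $\{2\}$ otherwise. This earns $1+d+a$.

A static allocation that omits agent 3 earns at most $1+d$. In any other static allocation, the pools containing agent 3 together contribute at most $1+O(\varepsilon)$. At most one other pool remains, and it contributes at most $\max\{1,d,1+ad\}=d$. Thus $\mathrm{OV}\le1+d+O(\varepsilon)$, and
$$\liminf_{\varepsilon\to0}\frac{\mathrm{DYN}}{\mathrm{OV}}\ge1+\frac a{1+d}=1+\frac{a(1-a)}{2-a}=4-2\sqrt2.$$
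Since $\mathrm{DIS}\le\mathrm{OV}$, both suprema equal $4-2\sqrt2$. ∎

## 7. Low prevalence and the limit of the relaxation

The rounding lemma gives a smaller constant when infection is rare.

**Corollary 9.** If every $q_i\ge\theta>0$, then for all $B$ and $G$,
$$\mathrm{DYN}\le e^{1/e}\,\frac{e^{f(\theta)-1}}{f(\theta)}\,\mathrm{DIS}.$$
The factor is below $1.447$ at $\theta=0.9$, and it tends to $e^{1/e}=1.4446\ldots$ as $\theta\to1$.

*Proof.* Take $\kappa=1/f(\theta)$, so that $c_i=q_i\ln(1/q_i)$ for every agent. Lemma 4 gives $\sum_i\rho_i\le BG$ and
$$\sum_ic_i\rho_i=\sum_Sy_Sq_S\ln(1/q_S)\le B/e.$$
Apply Lemma 6 with $b=B$, $s=0$, $z=\rho$ and $x=1/e$. ∎

The constraints of Lemma 4 alone cannot give a constant below $e^{1/e}$ in Theorem 1. To see this, take $B\ge3$, $G=r$ and $n=\lfloor Br/e\rfloor$ agents with $q_i=e^{-1/r}$ and $u_i=1$. Uniform weights on the pools of size $r$ achieve $\rho_i=1$ with total weight at most $B$. So the relaxation has value $ne^{-1/r}$.

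The function $s\mapsto se^{-s/r}$ is increasing and concave on $[0,r]$, so $\mathrm{DIS}\le ne^{-n/(Br)}$. The ratio of these two expressions tends to $e^{1/e}$. Theorem 1 is therefore within 4% of the best bound this relaxation can give. Proving that $4/3$ is the true constant would require further constraints on adaptive policies.
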